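# Exact low-density phases of bosons in a shaken square optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant shaking of a square lattice along both axes produces a band with four minima, or valleys. Mean-field theory predicts that bosons doped into the Mott insulator (MI) choose one valley and form a $D_4$ symmetry-breaking superfluid ($D_4$SF), which meets the MI and the normal superfluid at a tricritical point. We derive the low-density equation of state of the same effective theory in two dimensions, without particle-hole symmetry. The derivation uses matching upper and lower bounds on the many-body energy in the thermodynamic limit, and it does not assume a condensate. We find that the $D_4$SF phase never borders the MI. For any repulsion, the ground state next to the MI has no valley polarization at leading order, and its energy is $3/4$ of the single-valley value. This region extends to the tricritical point. At weak coupling, lowering the density leads from the $D_4$SF phase through a vortex lattice to a stripe phase, and we obtain the boundaries in closed form.

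## I. INTRODUCTION

Resonant lattice shaking can move the minimum of a Bloch band away from zero momentum. Shaking along one axis gives two minima. The resulting superfluid domains have been observed [1] and described by an Ising-type field theory [2]. Miao, Liu and Zheng [3] extended this theory to shaking along two axes, where there are four minima. Their mean-field phase diagram contains the normal superfluid (NSF), the single-valley $D_4$SF and the MI. It has a direct $D_4$SF-MI boundary that ends at a tricritical point, which they studied at one loop. Related quartic dispersions have been treated by phase-only, renormalization-group and variational methods [4–6].

Repeated two-body scattering is known to change the competition between valleys. The closest earlier results are those of Gopalakrishnan, Lamacraft and Goldbart [7] and of Marmorini and Momoi [8]. The former argued that, on a ring of minima, pairs with opposite momenta interact most weakly, so that a density wave replaces the plane wave at low density. The latter summed ladder diagrams for magnons with six minima, assuming a stable condensate. In two dimensions they found one- and two-valley states degenerate at leading order. Similar methods give two-component liquids in chains [9], vortex crystals in magnets [10] and exciton stripes [11]. Rigorous energy asymptotics are known for a single minimum, in the plane [12,13] and on three-dimensional lattices [14]. We know of no such result, and no phase diagram beyond mean field, for the four-valley theory of Ref. [3].

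In this paper we solve that theory to leading order in the dilute limit. The solution covers the range from weak to arbitrarily strong repulsion, and it includes the marginal momentum-dependent interaction. It removes the $D_4$SF-MI boundary from the phase diagram. The physical mechanism is related to that of Ref. [7], and the division into cells follows Lieb and Yngvason [12]. Their radial scattering estimate does not apply to a fourth-order kinetic energy with several minima, so we replace it by a Green's function bound in each pair channel.

The model is defined in Sec. II, and the equation of state is stated in Sec. III. Sections IV and V deduce the ordered states and their boundaries. Sections VI and VII prove the equation of state. Section VIII treats the neighborhood of the tricritical point, and Sec. IX concludes.

## II. MODEL

We take the zero-temperature action of Ref. [3] in two dimensions,

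$$
\mathcal S=\int d\tau\,d^2x\,\Big\{K_1\Phi^*\partial_\tau\Phi+|\partial_x^2\Phi|^2+|\partial_y^2\Phi|^2+a|\nabla\Phi|^2+r|\Phi|^2+\alpha|\Phi|^4+\beta|\Phi\nabla\Phi|^2\Big\},\tag{1}
$$

with $\alpha>0$ and $\beta\ge0$. This is the generic case without particle-hole symmetry (Case A of Ref. [3]), in which the second time derivative is irrelevant and is dropped. The field describes particles or holes doped into the MI.

Beyond the critical shaking amplitude, $a<0$. Define

$$
\kappa^2=-\frac a2,\qquad \mu=\frac{a^2}{2}-r,\qquad \varepsilon(\mathbf k)=(k_x^2-\kappa^2)^2+(k_y^2-\kappa^2)^2 .\tag{2}
$$

The single-particle energy is $\varepsilon-\mu$, and the MI is the region $\mu\le0$. The valleys are $\mathbf k_1=-\mathbf k_3=\kappa(1,1)$ and $\mathbf k_2=-\mathbf k_4=\kappa(-1,1)$. Near each of them, $\varepsilon(\mathbf k_\sigma+\mathbf q)\simeq4\kappa^2q^2$.

Since $|\Phi\nabla\Phi|^2=|\nabla\Phi^2|^2/4$, the kinetic and interaction energies of a symmetric $n$-particle wave function are

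$$
H_0[\Psi]=\sum_{\nu=1}^{2n}\big\|(\partial_\nu^2+\kappa^2)\Psi\big\|^2,\qquad
V[\Psi]=\sum_{i<j}\int\Big(2\alpha|\Psi_{ij}|^2+\frac\beta2|\nabla_{\mathbf X}\Psi_{ij}|^2\Big).\tag{3}
$$

Here $\nu$ labels Cartesian coordinates, and $\Psi_{ij}$ is $\Psi$ restricted to $\mathbf x_i=\mathbf x_j=\mathbf X$. No ultraviolet cutoff is needed, because a function in the Sobolev space $H^2$ restricts to a function in $H^1$ on such a plane.

To detect order we add a bias. The grand-canonical Hamiltonian is

$$
H=H_0+V-\mu\sum_iB_i,\qquad B=1-\frac{i}{\kappa}\mathbf v\cdot\nabla+U(\mathbf x).\tag{4}
$$

The real potential $U$ contains only the wave vectors $\mathbf k_\sigma-\mathbf k_{\sigma'}$, with Fourier coefficients $U_{\mathbf k}$. Projected onto the valleys, $B$ becomes the matrix

$$
b_{\sigma\sigma'}=(1+\mathbf v\cdot\mathbf k_\sigma/\kappa)\,\delta_{\sigma\sigma'}+U_{\mathbf k_\sigma-\mathbf k_{\sigma'}} .\tag{5}
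$$

The pressure $p$ is minus the lowest energy of $H$ per unit area, over all particle numbers, in the limit of large squares. The squares have Dirichlet walls, and their sides are multiples of $\pi/\kappa$. The limit exists because the energy is subadditive.

## III. EQUATION OF STATE

Two particles in the valleys have total momentum $\mathbf K=\mathbf k_\sigma+\mathbf k_{\sigma'}$ and bare coupling $g_{\mathbf K}=2\alpha+\beta K^2/2$. Let $j_{\mathbf K}$ count the ordered pairs $(\sigma,\sigma')$ with this sum. It equals 1 for equal valleys ($K^2=8\kappa^2$), 2 for adjacent valleys ($K^2=4\kappa^2$), and 4 for opposite valleys ($K=0$). We often label a channel by $j$.

Define

$$
L=\frac12\ln\frac{\kappa^4}{\mu},\qquad G=\frac{16\pi\kappa^2}{L},\qquad \lambda_{\mathbf K}=\frac{g_{\mathbf K}}{G},\qquad t_{\mathbf K}=\frac1{j_{\mathbf K}+1/\lambda_{\mathbf K}} .\tag{6}
$$

The scattering amplitude $\Gamma_{\mathbf K}=Gt_{\mathbf K}$ satisfies $1/\Gamma_{\mathbf K}=1/g_{\mathbf K}+j_{\mathbf K}/G$. For $\psi\in\mathbb C^4$ put

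$$
A_{\mathbf K}(\psi)=\sum_{\mathbf k_\sigma+\mathbf k_{\sigma'}=\mathbf K}\psi_\sigma\psi_{\sigma'},\qquad W(\psi)=\sum_{\mathbf K}t_{\mathbf K}|A_{\mathbf K}(\psi)|^2 .\tag{7}
$$

By a *dilute limit* we mean any sequence of parameters along which $L\to\infty$, $\beta$ stays bounded, and each $\lambda_{\mathbf K}$ converges in $(0,\infty]$. The thermodynamic limit is always taken first. No upper bound on $\alpha/\kappa^2$ is imposed.

**Theorem.** *In any dilute limit, at fixed $\mathbf v$ and $U_{\mathbf k}$,*

$$
p=\frac{\mu^2}{G}\big[\mathcal P(b)+o(1)\big],\qquad \mathcal P(b)=\max_{\psi\in\mathbb C^4}\Big[\psi^\dagger b\,\psi-\frac12W(\psi)\Big],\tag{8}
$$

*where $W$ contains the limiting values of $t_{\mathbf K}$.*

Equation (8) also fixes ground-state expectation values, by the convexity argument of Griffiths [15]. The pressure is convex in $(\mathbf v,U)$, and the expectation values conjugate to the bias are its subgradients. When convex functions converge, their subgradients accumulate at subgradients of the limit. Therefore

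$$
\text{density components}\simeq\frac\mu G\,\overline{\Big|\sum_\sigma\psi_\sigma e^{i\mathbf k_\sigma\cdot\mathbf x}\Big|^2},\qquad
\text{momentum density}\simeq\frac\mu G\,\overline{\sum_\sigma\mathbf k_\sigma|\psi_\sigma|^2}.\tag{9}
$$

The first relation refers to the Fourier components at $\mathbf k_\sigma-\mathbf k_{\sigma'}$, and the bar is some average over the maximizers in Eq. (8). With $b=1$, Eq. (9) applies to every unbiased ground state. This includes states prepared by a bias that is removed after the thermodynamic limit.

At zero bias, the pressure and the mean density are

$$
p\simeq\frac{\mu^2}{2Gw},\qquad\rho\simeq\frac{\mu}{Gw},\qquad w=\min_{|\psi|=1}W(\psi).\tag{10}
$$

## IV. SPONTANEOUS SYMMETRY BREAKING

Written out, Eq. (7) is

$$
W=t_1\sum_\sigma|\psi_\sigma|^4+4t_2\big(|\psi_1|^2+|\psi_3|^2\big)\big(|\psi_2|^2+|\psi_4|^2\big)+4t_4|\psi_1\psi_3+\psi_2\psi_4|^2 .\tag{11}
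$$

Three states compete, and they are listed in Table I. The second is a checkerboard of vortices and antivortices.

**Table I.** Competing states, up to symmetries. The order parameter $\mathcal O$ is the average of $\cos(2\mathbf k_1\cdot\mathbf x)$ per particle in the bias $U=U_1\cos(2\mathbf k_1\cdot\mathbf x)$, with $U_1\to0^+$ after the dilute limit.

| State | $\sum_\sigma\psi_\sigma e^{i\mathbf k_\sigma\cdot\mathbf x}$ | $W$ | Momentum per particle | $\mathcal O$ |
|---|---|---|---|---|
| $D_4$SF | $e^{i\mathbf k_1\cdot\mathbf x}$ | $w_D=t_1$ | $\mathbf k_1$ | $0$ |
| Vortex lattice | $\cos\mathbf k_1\!\cdot\mathbf x+i\cos\mathbf k_2\!\cdot\mathbf x$ | $w_V=t_1/4+t_2$ | $0$ | $1/4$ |
| Stripe | $\sqrt2\cos\mathbf k_1\!\cdot\mathbf x$ | $w_S=t_1/2+t_4$ | $0$ | $1/2$ |

To show that nothing lies lower, take $|\psi|=1$ and set

$$
s_1=2|\psi_1\psi_3|,\quad s_2=2|\psi_2\psi_4|,\quad d_1=(|\psi_1|-|\psi_3|)^2,\quad d_2=(|\psi_2|-|\psi_4|)^2 .
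$$

Then $s\equiv s_1+s_2=1-d_1-d_2$. The last term of Eq. (11) is at least $t_4(s_1-s_2)^2$, with equality when the two products have opposite phases. Collecting terms gives

$$
W\ge w_D(1-s^2)+w_Ss^2+4(w_V-w_S)s_1s_2+(4t_2-2t_1)(s_1d_2+s_2d_1+d_1d_2).\tag{12}
$$

Because $g_1<2g_2$, we have $2t_2\ge t_1$, and the inequality is strict if $\lambda_1$ is finite. Also $0\le4s_1s_2\le s^2$. It follows that

$$
w=\min(w_D,w_V,w_S).\tag{13}
$$

When one of the three values is strictly smallest, the equality conditions in Eq. (12) leave only the corresponding state of Table I.

Whenever $w<w_D$, every minimizer has $s=1$, so $|\psi_1|=|\psi_3|$ and $|\psi_2|=|\psi_4|$. By Eq. (9), every unbiased ground state then has momentum per particle $o(\kappa)$. This excludes the $D_4$SF phase, whose momentum per particle is of order $\kappa$.

## V. CRITICAL CHEMICAL POTENTIAL

The phase diagram depends on two numbers,

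$$
\lambda=\frac{\alpha}{8\pi|a|}\ln\frac{\kappa^4}{\mu},\qquad\gamma=\frac{\beta\kappa^2}{\alpha}.\tag{14}
$$

In terms of these, $\lambda_4=\lambda$, $\lambda_2=\lambda(1+\gamma)$ and $\lambda_1=\lambda(1+2\gamma)$. We first take $\lambda$ finite, which in the dilute limit means $\alpha\ll|a|$.

The condition $w_V<w_D$ is $4/t_1<3/t_2$. The condition $w_S<w_V$ is $t_1/4+t_4<t_2$. After clearing denominators both are linear in $\lambda$. They read $\lambda>\lambda_-$ and $\lambda>\lambda_+$, respectively, where

$$
\lambda_-=\frac{1-2\gamma}{2(1+\gamma)(1+2\gamma)},\qquad\lambda_+=\frac{1-2\gamma}{2(1-\gamma+2\gamma^2)} .\tag{15}
$$

There are three cases.

1. For $0<\gamma<1/2$, we have $0<\lambda_-<\lambda_+$. The ground state is the $D_4$SF for $\lambda<\lambda_-$, the vortex lattice for $\lambda_-<\lambda<\lambda_+$, and the stripe for $\lambda>\lambda_+$.
2. For $\gamma=0$, the window closes. The $D_4$SF turns directly into the stripe at $\lambda=1/2$.
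3. For $\gamma\ge1/2$, including $\gamma\to\infty$, the stripe is lowest at every finite $\lambda$.

The critical chemical potentials therefore obey

$$
\ln\frac{\kappa^4}{\mu_\pm}\simeq\frac{8\pi|a|}{\alpha}\,\lambda_\pm .\tag{16}
$$

The limiting pressure has a kink at each boundary, and $\mathcal O$ jumps there. For $\gamma<1/2$, the mean-field density of Ref. [3], $\rho=\mu/g_1$, is recovered as $\lambda\to0$. Approaching the MI instead drives $\lambda$ to infinity, however weak the bare interaction is.

## VI. LOWER BOUND ON THE ENERGY

In this section and the next we set $\kappa=1$. We write $D_\nu=\partial_\nu^2+1$, so that $H_0[\Psi]=\|\mathbf D\Psi\|^2$. The letter $C$ denotes constants that stay fixed along the dilute limit. In any such limit, $1/g_{\mathbf K}\le CL$ and $\Gamma_{\mathbf K}\le G$.

### A. Division into cells

Fix $M\ge1$, and choose $\ell\in\pi\mathbb N$ such that $\mu\ell^2/G\to M$. Then $(\ln\ell)/L\to1$ and $G/\ell^2\simeq\mu/M$.

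All terms of $H$ are integrals of local densities. Dividing the system into square cells of side $\ell$, with no boundary conditions, can therefore only lower the energy. If $E_n$ is the lowest $n$-particle energy of $H$ in one cell, then

$$
p\le-\ell^{-2}\inf_nE_n .\tag{17}
$$

The one-particle zero modes of a cell are the four orthonormal functions $e_\sigma=e^{i\mathbf k_\sigma\cdot\mathbf x}/\ell$. To bound the gap above them, take a function $y(x)$ of one variable and set $y_\pm=e^{\mp ix}(y\mp iy')/2$. Then

$$
y=y_+e^{ix}+y_-e^{-ix},\qquad|y_\pm'|=\tfrac12|y''+y| .
$$

Apply the Poincaré inequality to $y_\pm$. It shows that $y$ lies within $(\ell/\pi)\|y''+y\|$ of the span of $e^{\pm ix}$. We also use the standard bound $\|y'\|\le C(\|y\|+\|y''+y\|)$.

Write $\Psi=\Psi_0+\Psi'$, where $\Psi_0=\sum u_{\sigma_1\dots\sigma_n}\prod_ie_{\sigma_i}(\mathbf x_i)$ is the projection onto the zero modes. Using the two inequalities in each coordinate gives, for normalized $\Psi$,

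$$
\|\Psi'\|_{H^1}\le C\ell\,\|\mathbf D\Psi\|,\qquad\Big|\sum_i\langle B_i\rangle\Big|\le C\big(n+H_0[\Psi]\big).\tag{18}
$$

### B. Fixed number of particles

Fix $n\ge2$, and let $\Psi$ be normalized with $H_0[\Psi]=O(\mu)$. Define

$$
(S_{\mathbf K}u)_{\sigma_3\dots\sigma_n}=\sum_{\mathbf k_{\sigma_1}+\mathbf k_{\sigma_2}=\mathbf K}u_{\sigma_1\dots\sigma_n},\qquad N_{\mathbf K}=\binom n2\frac{\|S_{\mathbf K}u\|^2}{\ell^2}.
$$

We will prove that, uniformly in such $\Psi$,

$$
H_0[\Psi]+V[\Psi]\ge\sum_{\mathbf K}\Gamma_{\mathbf K}N_{\mathbf K}-o(\mu).\tag{19}
$$

*Interaction energy.* Let $Y=(\mathbf X,\mathbf x_3,\dots,\mathbf x_n)$. On the plane $\mathbf x_1=\mathbf x_2=\mathbf X$ we have $\Psi_0=\sum_{\mathbf K}\xi_{\mathbf K}(Y)$, where $\xi_{\mathbf K}\propto e^{i\mathbf K\cdot\mathbf X}$ and $\|\xi_{\mathbf K}\|^2=\|S_{\mathbf K}u\|^2/\ell^2$.

Choose a smooth function $\eta$ of $Y/\ell$, supported inside the cell, with $0\le\eta\le1$ and mean value $\bar\eta\ge1-\delta$. Put

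$$
\tau=\eta\sum_{\mathbf K}\frac{\Gamma_{\mathbf K}}{g_{\mathbf K}}\xi_{\mathbf K},\qquad c=\Big(2\alpha-\frac\beta2\nabla_{\mathbf X}^2\Big)\tau=\sum_{\mathbf K}\Gamma_{\mathbf K}\eta_{\mathbf K}\xi_{\mathbf K}.\tag{20}
$$

Since $\beta/g_{\mathbf K}\le CL$, we have $\eta_{\mathbf K}=\eta+O(L/\ell)$, and likewise for all derivatives with respect to $Y/\ell$.

Let $\varrho_{12}=\delta(\mathbf x_1-\mathbf x_2)c(Y)$, and let $\varrho$ be the sum of such terms over all pairs. The interaction form of $\Psi_{12}-\tau$ is nonnegative. Hence that of $\Psi_{12}$ is at least $2\,\mathrm{Re}\langle c,\Psi_{12}\rangle-\langle c,\tau\rangle$. Cross terms between different plane waves are smaller by a factor $O(1/\ell)$, so

$$
V[\Psi]\ge2\,\mathrm{Re}\langle\varrho,\Psi\rangle-\sum_{\mathbf K}\frac{\Gamma_{\mathbf K}^2}{g_{\mathbf K}}N_{\mathbf K}-o(\mu),\qquad\langle\varrho,\Psi_0\rangle=\bar\eta\sum_{\mathbf K}\Gamma_{\mathbf K}N_{\mathbf K}+o(\mu).\tag{21}
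$$

It remains to control $\langle\varrho,\Psi'\rangle$ by the kinetic energy.

*Green's function.* Solve $(H_0+\ell^{-2})F=\varrho$ on all of $\mathbb R^{2n}$. In momentum space, drop the nonnegative kinetic energies of the spectator particles. This gives

$$
\langle\varrho_{12},(H_0+\ell^{-2})^{-1}\varrho_{12}\rangle\le\int|\hat c|^2\,\Pi(\mathbf Q),\qquad
\Pi(\mathbf Q)=\int\frac{d^2q/(2\pi)^2}{\varepsilon(\frac{\mathbf Q}2+\mathbf q)+\varepsilon(\frac{\mathbf Q}2-\mathbf q)+\ell^{-2}},\tag{22}
$$

where $\mathbf Q$ is the total momentum of the pair. Dropping one $\varepsilon$ shows that $\Pi\le CL$ everywhere.

For $\mathbf Q=\mathbf K$, the pair energy has exactly $j_{\mathbf K}$ zeros. At a small displacement $\mathbf q'$ from one of them, and for $\mathbf Q=\mathbf K+\mathbf s$ with $\mathbf s$ small, it is

$$
\big[4|\tfrac12\mathbf s+\mathbf q'|^2+4|\tfrac12\mathbf s-\mathbf q'|^2\big](1+o(1))\ge8q'^2(1-o(1)).
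$$

Each zero thus contributes at most $(1+o(1))(\ln\ell)/16\pi$. The region outside fixed small neighborhoods of the zeros contributes $O(1)$. Therefore $\Pi(\mathbf Q)\le(1+o(1))j_{\mathbf K}/G$ for $|\mathbf Q-\mathbf K|\le\ell^{-1/2}$.

The function $\hat c$ is a finite sum of peaks of width $1/\ell$, centered at the momenta $\mathbf K$ and at valley momenta of the spectators. The peaks have height $O(G\ell^{n-2})$ and rapidly decaying tails. Thus the terms (22), summed over pairs, give at most $\sum_{\mathbf K}j_{\mathbf K}\Gamma_{\mathbf K}^2N_{\mathbf K}/G+o(\mu)$.

For two distinct pairs, the peaks of their sources together confine all $2n$ momentum components to widths of order $1/\ell$. The resolvent is at most $\ell^2$. Each cross term is therefore

$$
O\big(\ell^2\cdot G^2\ell^{2n-4}\cdot\ell^{-2n}\big)=O(G^2/\ell^2)=o(\mu).
$$

Finally, $\int d^2q\,(\varepsilon+\ell^{-2})^{-2}\le C\ell^2$ and $\|c\|\le CG/\ell$, so $\|F\|\le CG$. Altogether,

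$$
\|\mathbf DF\|^2\le\sum_{\mathbf K}\frac{j_{\mathbf K}}G\Gamma_{\mathbf K}^2N_{\mathbf K}+o(\mu),\qquad\ell^{-1}\|F\|_{H^1}=O(G/\ell)=o(\sqrt\mu).\tag{23}
$$

*Cell boundary.* Choose smooth functions $\zeta$ and $h$ of the coordinates divided by $\ell$, with values in $[0,1]$. The function $\zeta$ is supported inside the cell and equals 1 near the support of $\varrho$. The function $h$ vanishes near the support of $\varrho$ and equals 1 wherever $\zeta\ne1$.

Testing the equation for $F$ against $h^2F$ gives

$$
\|h\mathbf DF\|^2\le\big|\langle[\mathbf D,h^2]F,\mathbf DF\rangle\big|\le C\ell^{-1}\|F\|_{H^1}\|\mathbf DF\|=o(\mu).\tag{24}
$$

Testing it against $\zeta\Psi'$, and using $\mathbf D\Psi'=\mathbf D\Psi$, gives

$$
\langle\varrho,\Psi'\rangle=\langle\mathbf DF,\zeta\mathbf D\Psi\rangle+\langle h\mathbf DF,[\mathbf D,\zeta]\Psi'\rangle+\ell^{-2}\langle F,\zeta\Psi'\rangle .\tag{25}
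$$

By Eq. (18), both $\|[\mathbf D,\zeta]\Psi'\|$ and $\|\Psi'\|/\ell$ are $O(\sqrt\mu)$. The last two terms of Eq. (25) are then $o(\mu)$, by Eqs. (23) and (24). Completing the square yields

$$
H_0[\Psi]+2\,\mathrm{Re}\langle\varrho,\Psi'\rangle\ge-\|\mathbf DF\|^2-o(\mu).
$$

Adding this to Eq. (21), we obtain

$$
H_0+V\ge\sum_{\mathbf K}N_{\mathbf K}\Big[2(1-\delta)\Gamma_{\mathbf K}-\Gamma_{\mathbf K}^2\Big(\frac1{g_{\mathbf K}}+\frac{j_{\mathbf K}}G\Big)\Big]-o(\mu)=(1-2\delta)\sum_{\mathbf K}\Gamma_{\mathbf K}N_{\mathbf K}-o(\mu).
$$

Since $\delta$ is arbitrary, this proves Eq. (19).

### C. Arbitrary number of particles

At fixed $n$, Eq. (18) shows that a state with energy at most $C\mu$ has $H_0=O(\mu)$. It then has $\|\Psi'\|_{H^1}=O(\ell\sqrt\mu)\to0$. Hence $\|u\|\to1$, and $B$ may be replaced by $b$. By Eq. (19), $\liminf E_n/\mu$ is at least the lowest $n$-particle eigenvalue of the four-mode Hamiltonian

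$$
\hat H_4=\frac1{2M}\sum_{\mathbf K}t_{\mathbf K}A_{\mathbf K}(\hat a)^\dagger A_{\mathbf K}(\hat a)-\hat a^\dagger b\,\hat a .\tag{26}
$$

This also holds for $n=0$ and $n=1$, where there is no interaction.

An operator is bounded below by the minimum of its antinormally ordered symbol (see, e.g., Ref. [16]). For $\hat H_4$, this symbol at $\hat a=\sqrt M\psi$ is

$$
M\big[\tfrac12W(\psi)-\psi^\dagger b\,\psi\big]+O(1+|\psi|^2).
$$

Because $W\ge t_1|\psi|^4/4$, we get

$$
\hat H_4\ge-M\mathcal P(b)-C,\qquad\hat H_4\ge n-M\mathcal P(b+1)-C,\tag{27}
$$

with $C$ independent of $M$ and $n$. The second bound is the first one applied to $b+1$.

By the second bound, there is an $n_0$, depending on $M$, such that eventually $E_n>0$ for all $n_0\le n<2n_0$. Dropping the repulsion between two groups of particles gives $E_{n+n'}\ge E_n+E_{n'}$. Hence $E_n>0$ for all $n\ge n_0$, and only finitely many $n$ matter in Eq. (17). The first bound now gives

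$$
\limsup\frac{Gp}{\mu^2}\le\mathcal P(b)+\frac CM .
$$

Letting $M\to\infty$ proves one half of Eq. (8).

## VII. UPPER BOUND ON THE ENERGY

Let $\psi$ be a maximizer in Eq. (8). We may assume $\psi\ne0$, since the vacuum gives $p\ge0$. Now take $M=L^3$, choose $\ell\in\pi\mathbb N$ with $\mu\ell^2/(GM)\to1$, and put $n=\lceil M|\psi|^2\rceil$ particles in a cell. Set $R=\ell e^{-\sqrt L}$. Then $(\ln R)/L\to1$, while $n^CR/\ell\to0$ for every $C$. In this section $A_{\mathbf K}$ is evaluated at $\psi/|\psi|$.

### A. Trial state

We use a pair-correlated state in the spirit of Dyson [17], with a separate correlation in each channel. Define

$$
\phi(\mathbf x)=\sum_\sigma\frac{\psi_\sigma}{|\psi|}e^{i\mathbf k_\sigma\cdot\mathbf x},\qquad z(\mathbf x_1,\mathbf x_2)=\sum_{\sigma\sigma'}t_{\mathbf K}A_{\mathbf K}\,e^{i\mathbf k_\sigma\cdot\mathbf x_1+i\mathbf k_{\sigma'}\cdot\mathbf x_2},\tag{28}
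$$

where $\mathbf K=\mathbf k_\sigma+\mathbf k_{\sigma'}$. Here $t_{\mathbf K}$ is given by Eq. (6), before the limit is taken. We need three further functions.

- The envelope $\chi$ is a fixed smooth real function of $\mathbf x/\ell$, supported inside the cell and normalized by $\|\chi\phi\|=1$. We choose its shape so that $J=\ell^2\int\chi^4$ tends to a value below $1+\delta$.
- The profile $f$ is a smoothed version of $\ln(R/|\mathbf x|)/\ln R$. It equals 1 for $|\mathbf x|\le1$ and 0 for $|\mathbf x|\ge R$. It obeys $|\nabla^mf|\le C/(L|\mathbf x|^m)$ for $m=1,2$, and $\int|\nabla f|^2\simeq2\pi/L$.
- The cutoff is $\Theta=\omega\big(\sum_{i<j}\omega(|\mathbf x_i-\mathbf x_j|/R)\big)$. Here $\omega$ is smooth and decreasing, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$.

Call a pair *close* if its distance is less than $2R$. Then $\Theta=1$ if at most one pair is close, and $\Theta=0$ if two pairs are each within distance $R$. The trial state is

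$$
\Psi=\Theta\prod_i\chi(\mathbf x_i)\Big[\prod_i\phi(\mathbf x_i)-\sum_{i<j}f(\mathbf x_i-\mathbf x_j)\,z(\mathbf x_i,\mathbf x_j)\prod_{k\ne i,j}\phi(\mathbf x_k)\Big].\tag{29}
$$

### B. Error terms

The function $\Psi$ and its first two derivatives are sums of at most $n^C$ terms. In estimating any term, we bound $\Theta$ by 1 and single out a bounded number of particles. For these we use $|\chi|\le C/\ell$. Every other particle enters through $|\chi\phi|^2$ and integrates to 1.

The state differs from the product state $\prod\chi\phi$ only where some pair is close. Requiring a given pair to be close costs a factor $O(R^2/\ell^2)$. Hence

$$
\|\Psi\|^2=1+o(1),\qquad\sum_i\langle B_i\rangle=n\Big[\frac{\psi^\dagger b\,\psi}{|\psi|^2}+o(1)\Big].\tag{30}
$$

Next consider the kinetic energy where two or more pairs are close. Each $D_\nu$ annihilates $\phi$ and $z$, so every term of $D_\nu\Psi$ has a derivative on $\chi$, $f$ or $\Theta$.

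A derivative on $\chi$ supplies a factor $1/\ell$. Derivatives on $f$ or $\Theta$ are bounded by $n^C\sum_{k<l}\bar f(\mathbf x_k-\mathbf x_l)$, where $\bar f=(1+|\mathbf x|)^{-1}$ for $|\mathbf x|<2R$ and $\bar f=0$ otherwise. This function satisfies $\int\bar f^2\le CL$. In either case an additional close pair supplies a factor $R^2/\ell^2$.

The whole region therefore contributes $O(n^CLR^2/\ell^4)=o(G/\ell^2)$.

### C. Main terms

Where at most one pair is close, the particles outside that pair contribute kinetic energy only through $\mathbf D(\chi\phi)$. Their total contribution is $O(n/\ell^2)=o(\mu M)$.

For the close pair,

$$
\mathbf D[\chi\chi(\phi\phi-fz)]=-\chi\chi\,\mathbf D(fz)+O(\ell^{-3}),\qquad D_\nu(fz)=2\,\partial_\nu f\,\partial_\nu z+z\,\partial_\nu^2f .
$$

The $O(\ell^{-3})$ term has squared norm $O(R^2/\ell^4)$ on this region. The term with $\partial_\nu^2f$ is of lower order, because $\int|\partial_\nu^2f|^2=O(L^{-2})$.

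The nonoscillating part of $|\partial_\nu z|^2$ is $\sum_{\mathbf K}j_{\mathbf K}t_{\mathbf K}^2|A_{\mathbf K}|^2$. One integration by parts shows that its oscillating parts contribute $O(\ell^{-2}L^{-2})$. Summing over the two particles gives the factor $8\int|\nabla f|^2\simeq G$. Each pair thus has kinetic energy at most

$$
\frac{GJ}{\ell^2}\sum_{\mathbf K}j_{\mathbf K}t_{\mathbf K}^2|A_{\mathbf K}|^2+o(G/\ell^2).\tag{31}
$$

On the plane $\mathbf x_1=\mathbf x_2$, the cutoff $\Theta$ removes all other correlation terms. Using $1-j_{\mathbf K}t_{\mathbf K}=t_{\mathbf K}/\lambda_{\mathbf K}$, we have exactly

$$
\Psi_{12}=\Theta\,\chi(\mathbf X)^2\sum_{\mathbf K}\frac{t_{\mathbf K}}{\lambda_{\mathbf K}}A_{\mathbf K}e^{i\mathbf K\cdot\mathbf X}\prod_{k\ge3}(\chi\phi)(\mathbf x_k).\tag{32}
$$

This identity keeps the estimate uniform for arbitrarily large $\alpha$. In the $\beta$ term, the part with $\nabla_{\mathbf X}$ acting on $\Theta\chi^2$ has squared norm $O(n^2\ell^{-4})$. The interaction energy per pair is therefore at most

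$$
\frac{GJ}{\ell^2}\sum_{\mathbf K}\frac{t_{\mathbf K}^2}{\lambda_{\mathbf K}}|A_{\mathbf K}|^2+o(G/\ell^2).\tag{33}
$$

Since $t_{\mathbf K}^2(j_{\mathbf K}+1/\lambda_{\mathbf K})=t_{\mathbf K}$, Eqs. (31) and (33) add up to $(GJ/\ell^2)W(\psi)/|\psi|^4$ at leading order. Multiplying by the number of pairs and using Eq. (30), we find

$$
\frac{\langle\Psi,H\Psi\rangle}{\|\Psi\|^2}\le\mu M\Big[\frac{1+\delta}2W(\psi)-\psi^\dagger b\,\psi+o(1)\Big].\tag{34}
$$

Copies of this state in different cells do not interact. Tiling the plane with them and letting $\delta\to0$ gives $\liminf Gp/\mu^2\ge\mathcal P(b)$. This completes the proof of Eq. (8).

## VIII. THE FATE OF THE $D_4$SF PHASE NEAR THE TRICRITICAL POINT

At fixed $\alpha$, approaching the MI sends $\lambda\to\infty$. Then $(t_1,t_2,t_4)\to(1,\frac12,\frac14)$, and Eq. (11) becomes

$$
W=|\psi|^4-|\psi_1\psi_3-\psi_2\psi_4|^2 .\tag{35}
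$$

This has an emergent $U(1)\times SO(4)$ symmetry. Its minimum on $|\psi|=1$ is $w=3/4$, whereas a single valley gives 1. The reduction comes from the pair state $\psi_1\psi_3-\psi_2\psi_4$. That state has $d_{xy}$ symmetry and vanishes when the two particles coincide, so it does not feel the interaction in Eq. (1).

Equation (10) gives the density and the energy density $e=\mu\rho-p$,

$$
\rho\simeq\frac{\mu}{12\pi|a|}\ln\frac{a^2}\mu,\qquad e\simeq\frac{6\pi|a|\rho^2}{\ln(|a|/\rho)} .\tag{36}
$$

Both are independent of $\alpha$ and $\beta$. The momentum per particle is $o(\kappa)$, and $\mathcal O=1/2$.

These statements hold uniformly up to the tricritical point $a=r=0$. Fix $\alpha>0$, $\beta\ge0$, $a_0>0$ and a tolerance $\epsilon>0$. Then there is a $\delta>0$ such that, throughout the region

$$
-a_0\le a<0,\qquad\big(\tfrac12-\delta\big)a^2<r<\tfrac12a^2,\tag{37}
$$

Eq. (36) holds with relative error below $\epsilon$, and every unbiased ground state has momentum per particle below $\epsilon\kappa$.

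To see this, suppose it fails. There is then a sequence of counterexamples with $\mu/a^2\to0$. Along it, $\lambda\ge\alpha L/(4\pi a_0)\to\infty$, which contradicts the theorem and Eq. (9). Thus the whole line $r=a^2/2$, identified in Ref. [3] as the $D_4$SF-MI boundary, is bordered by unpolarized states.

At $\lambda=\infty$ the stripe and the vortex lattice belong to one degenerate family, and the theorem does not choose between them. We give a perturbative argument for this choice, which is not part of the proof.

At the next order in $1/L$, the Bogoliubov zero-point energy is built from the $SO(4)$-symmetric couplings and cannot split the family. The splitting comes from the ladder amplitudes $1/\Gamma_j=1/g_j+\Pi_j$, where $\Pi_j$ is the integral in Eq. (22) in channel $j$. Expanding to second order in $G$ gives

$$
w_V-w_S\simeq\frac G{16}\Big[\frac{1-\gamma+2\gamma^2}{2\alpha(1+\gamma)(1+2\gamma)}+4\Pi_1-4\Pi_2+\Pi_4\Big].\tag{38}
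$$

The dispersion is a sum of two one-dimensional terms $\varepsilon_1(k)=(k^2-\kappa^2)^2$. Define

$$
I_Q(s)=\int\frac{dq}{2\pi}\,e^{-s[\varepsilon_1(Q/2+q)+\varepsilon_1(Q/2-q)]}.
$$

Separability then gives, as $\ell\to\infty$,

$$
4\Pi_1-4\Pi_2+\Pi_4=\int_0^\infty ds\,\big[2I_{2\kappa}(s)-I_0(s)\big]^2>0 .\tag{39}
$$

Both contributions to Eq. (38) are positive. The stripe, which is proved to be lowest for every finite $\lambda>\lambda_+$, is therefore expected to persist up to the MI.

## IX. CONCLUSIONS

We have obtained the exact leading-order equation of state for dilute bosons in the four-valley theory of a shaken square lattice. It replaces the mean-field phase diagram of Ref. [3] along the entire MI boundary beyond the critical shaking amplitude. The $D_4$SF phase is separated from the MI by unpolarized states, whose universal energy is $3/4$ of the single-valley value. At weak coupling, the $D_4$SF, vortex-lattice and stripe regimes are divided by the boundaries in Eqs. (15) and (16). In time of flight, the states of Table I would show one, four and two momentum peaks, respectively.

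The proofs concern the action (1) at zero temperature. They do not include a microscopic $d$-wave interaction, which that action omits. Order has been established as a response to a bias that is an arbitrarily small fixed fraction of $\mu$, and the transitions are shown to be sharp only in the dilute limit. Long-range order without a bias and a rigorous version of Eq. (38) remain open. The exclusion of the $D_4$SF phase next to the MI depends on neither.
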